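\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\DeclareMathOperator{\clamp}{clamp}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\title{Uniform gains without peak-onlyness\\for every population}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fixed total is divided among agents with single-peaked preferences, subject to closed convex constraints that treat the agents alike. Efficiency, symmetry, and strategy-proofness are known to characterize the uniform-gains rule for at most six agents, and for more agents if an agent's share depends on her own report only through its peak. We obtain three results for every population. First, when the constraints bound the total received by groups of each size, efficiency, equal treatment of equals, and strategy-proofness suffice. Second, on every feasible set, uniform gains is the only efficient, envy-free, and strategy-proof rule; envy-freeness can be exchanged for equal treatment and non-bossiness in welfare. Third, on smooth strictly convex feasible sets, the peak-only requirement can be relaxed to a bound of order $o(\log(1/\varepsilon))$ on the number of gaps of length at least $\varepsilon$ in an agent's menu. The proofs share one induction, which leads from any other rule to a profile at which the comparison with uniform gains is sharply constrained.
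\end{abstract}

\section{Introduction}\label{sec:intro}

Do efficiency, fairness, and truthful reporting still select a single division rule when many agents face joint constraints? Without such constraints they select the uniform rule, whatever the number of agents. \citet{moulin17} extended that rule to convex feasible sets under the name of uniform gains. He characterized it in symmetric division problems using continuity and a coalitional incentive requirement, and asked whether individual strategy-proofness would do.

\citet{chen26} gave two answers. For at most six agents, efficiency, symmetry, and strategy-proofness characterize uniform gains on every compact convex symmetric feasible set. For larger populations, he obtains the characterization by adding own-coordinate peak-onlyness, which forbids an agent's share to respond to her comparisons across her peak. That condition says exactly that the menu of shares she can obtain, given the other reports, has no gaps. Excluding gaps is the main difficulty, and his argument for doing so uses configurations specific to five and six agents.

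We exclude gaps at every population in three settings. Our first theorem uses only the three axioms, with symmetry weakened to equal treatment of equals. It covers all feasible sets defined by upper and lower bounds on the total received by a group of a given size. These include Moulin's partnership example and bounds on the mean absolute deviation of shares.

Our second theorem covers every closed convex symmetric feasible set. It shows that efficiency, envy-freeness, and strategy-proofness characterize uniform gains, with no condition on continuity or on the information the rule uses. The same holds with equal treatment and non-bossiness in welfare in place of envy-freeness. The theorem also contains Chen's characterization for arbitrary populations, under weaker hypotheses.

Our third theorem concerns smooth strictly convex sets, such as those given by a bound on the variance of shares. There it is enough that menus have few gaps, rather than none. For example, any uniform bound on their number suffices.

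We do not settle whether efficiency, symmetry, and strategy-proofness alone suffice on \emph{every} feasible set with seven or more agents. Our results restrict what a counterexample could look like. Its feasible set cannot be given by group bounds. The rule must create envy and must be bossy. If the set is smooth and strictly convex, the number of gaps in its menus must be unbounded.

\subsection{Related literature}

\citet{sprumont91} gives two characterizations of the uniform rule by efficiency and strategy-proofness, one with anonymity and one with envy-freeness. \citet{ching94} weakens anonymity to equal treatment of equals. Theorem~\ref{thm:general} extends Sprumont's envy-free characterization to all symmetric convex constraints, and Theorem~\ref{thm:groups} extends Ching's to group bounds. We use Ching's method of replacing reports one at a time by a common report.

The closest work is \citet{chen26}. His Theorem~1 assumes symmetry and own-coordinate peak-onlyness, and follows from our Theorem~\ref{thm:general}. His Theorem~2, for at most six agents, is neither used nor subsumed here. We borrow several of his tools. Lemmas~\ref{lem:geometry}--\ref{lem:weights} and~\ref{lem:base} below are versions of results in his Section~5 and Appendix~B. We reprove them because he states them for $n\leq6$ and under symmetry. Testing a rule at peaks just below the lowest uniform-gains share, and the transfer used in Step~3 of Lemma~\ref{lem:gap}, are ideas from his Appendix~C. What is new is the order of the induction, the limit argument with biased preferences, and the counting of gaps across scales.

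\citet{bim13} characterize an egalitarian rule by efficiency, equal treatment, and strategy-proofness when the constraints come from a bipartite network. Their feasible sets have a submodular structure, which sets defined by group bounds need not have.

\section{The allocation problem}\label{sec:model}

There are $n\geq2$ agents. The feasible set $X$ is a nonempty closed convex subset of the hyperplane $\{x\in\R^n:\sum_ix_i=\beta\}$, invariant under permutations of coordinates. We translate so that $\beta=0$; equal division is then $0\in X$. Interior and boundary are taken relative to the hyperplane, and $\|\cdot\|$ is the maximum norm. By \citet[Lemma~4]{chen26}, $X$ is either compact or the whole hyperplane. Its projection $I$ on a coordinate is accordingly an interval $[\ell,u]$ or $\R$.

Agent $i$ reports a continuous, strictly single-peaked preference $R_i$ on $I$, with peak $p_i$. All such preferences are allowed. When $I=[\ell,u]$, we write $L$ and $H$ for the unique preferences with peaks $\ell$ and $u$. An agent is in \emph{surplus} if her share exceeds her peak and is \emph{short} if it is below her peak.

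A rule $F$ assigns a point of $X$ to each profile $R$. It is \emph{efficient} if $F(R)$ is never Pareto dominated in $X$, and \emph{strategy-proof} if $F_i(R)\mathrel{R_i}F_i(R_i',R_{-i})$ for all $i$, $R$, and $R_i'$. It satisfies \emph{equal treatment} if $R_i=R_j$ implies $F_i(R)=F_j(R)$. This is weaker than symmetry, which requires $F$ to commute with permutations of the agents. The rule is \emph{envy-free} if $F_i(R)\mathrel{R_i}F_j(R)$ for all $i$, $j$, and $R$. It is \emph{non-bossy in welfare} if, whenever $F_i(R_i',R_{-i})=F_i(R)$, every other agent is indifferent between her shares at the two profiles. This is weaker than the usual non-bossiness, which requires those shares to be equal.

The \emph{menu} of agent $i$ is
\[
\A_i(R_{-i})=\{F_i(R_i',R_{-i}):R_i'\text{ a preference}\}.
\]
A \emph{gap} is a nonempty open interval that is disjoint from the menu and has both endpoints in it. For a strategy-proof rule, own-coordinate peak-onlyness is equivalent to every menu being an interval, by Lemma~\ref{lem:menus} below.

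The \emph{uniform-gains rule} $U$ considers the feasible allocations $x$ in which each $x_i$ lies between $0$ and $p_i$. Among them it selects the one for which $(|x_1|,\dots,|x_n|)$ is leximin maximal. It depends only on the peaks. By \citet[Theorem~1]{moulin17}, it is efficient, symmetric, and strongly group strategy-proof: no coalition can misreport so that all its members weakly gain and one strictly gains.

\section{Characterization}\label{sec:results}

Say that $X$ is given by \emph{group bounds} if there are $\mu_1,\dots,\mu_{n-1}\in\R\cup\{\infty\}$ with
\[
X=\Bigl\{x:\ \sum_ix_i=0,\quad \sum_{i\in S}x_i\leq\mu_{|S|}\ \text{ whenever }0<|S|<n\Bigr\}.
\]
A lower bound on a group is an upper bound on its complement, so both kinds are covered. No concavity is required of $s\mapsto\mu_s$.

\begin{theorem}\label{thm:groups}
Let $n\geq2$ and let $X$ be given by group bounds. A rule is efficient, strategy-proof, and satisfies equal treatment if and only if it is $U$.
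\end{theorem}

\begin{theorem}\label{thm:general}
Let $n\geq2$ and let $X$ be any nonempty closed convex permutation-invariant set with a fixed total. For an efficient and strategy-proof rule $F$, the following are equivalent:
\begin{enumerate}
\item[(a)] $F=U$;
\item[(b)] $F$ is envy-free;
\item[(c)] $F$ satisfies equal treatment and is non-bossy in welfare;
\item[(d)] $F$ satisfies equal treatment, and $\A_i(R_{-i})$ is an interval whenever $R_{-i}$ contains both $L$ and $H$.
\end{enumerate}
\end{theorem}

When $I=\R$, the menu condition in (d) is vacuous. Condition (c) yields a version of \citet[Proposition~2]{moulin17} without continuity and with coalitions of at most two agents.

\begin{corollary}\label{cor:pairs}
On every such $X$, the rule $U$ is the only efficient rule that satisfies equal treatment and is strongly strategy-proof for coalitions of size one and two.
\end{corollary}

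\begin{proof}
Suppose a change of report by $i$ leaves her share fixed and alters the welfare of $j$. Then $\{i,j\}$ can manipulate at one of the two profiles. So the incentive condition implies non-bossiness in welfare, and Theorem~\ref{thm:general} applies.
\end{proof}

For a rule $F$, let $G(\varepsilon)$ be the supremum, over all its menus, of the number of gaps of length at least $\varepsilon$. Own-coordinate peak-onlyness says that $G\equiv0$.

\begin{theorem}\label{thm:smooth}
Let $n\geq2$ and let $X$ be compact, strictly convex, and of dimension $n-1$, with a unique supporting hyperplane at each boundary point. A rule is $U$ if and only if it is efficient, strategy-proof, satisfies equal treatment, and has
\begin{equation}\label{eq:sparse}
\liminf_{\varepsilon\to0}\frac{G(\varepsilon)}{\log(1/\varepsilon)}=0.
\end{equation}
\end{theorem}

The rule $U$ has all the listed properties. It is envy-free by Lemma~\ref{lem:geometry}(b), and non-bossy in welfare by the argument for Corollary~\ref{cor:pairs}. Its menus are intervals because it is strategy-proof and depends only on peaks. It remains to prove uniqueness.

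\section{How individual incentives identify the allocation}\label{sec:mechanism}

Throughout, $F$ is efficient and strategy-proof. The case $X=\{0\}$ is trivial, and Appendix~\ref{app:plane} treats the whole hyperplane. So let $X$ be compact and not a singleton. The permutations of a nonzero feasible point span the hyperplane and average to $0$, so $0$ is interior to $X$. Write $\clamp(p;a,t)$ for the vector with coordinates $\min\{t,\max\{a,p_i\}\}$.

\subsection{Transfers and supporting weights}

\begin{lemma}\label{lem:geometry}
\begin{enumerate}
\item[(a)] If $x\in X$ and $x_i>x_j$, any transfer of at most $x_i-x_j$ from $i$ to $j$ is feasible. Hence, at an efficient allocation, no agent in surplus receives more than an agent who is short.
\item[(b)] $U(R)=\clamp(p;a,t)$, where $a$ and $t$ are the least and greatest coordinates of $U(R)$.
\item[(c)] Let $b$ be a boundary point of $X$, with least and greatest coordinates $a$ and $t$. There are weights $w_i\in[0,1]$, equal to $1$ where $b_i=a$ and to $0$ where $b_i=t$, such that
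\begin{equation}\label{eq:support}
\sum_iw_i(x_i-b_i)\geq0\qquad\text{for all }x\in X.
\end{equation}
Moreover, $U(R)=b$ whenever $\clamp(p;a,t)=b$.
\item[(d)] Suppose also that $b=U(R)$ and that some peak is below $a$. If all peaks weakly decrease, the least share under $U$ remains at least $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The transfer is a convex combination of $x$ and the vector with $x_i$ and $x_j$ swapped. If $i$ is in surplus and $j$ is short, a small transfer benefits both. The argument also applies when $X$ is the hyperplane.

(b) If $0\leq U_i<p_i$ and $U_i<U_j$, a small transfer from $j$ to $i$ improves the leximin objective. So $U_i=\min\{p_i,t\}$ when $p_i\geq0$. Negative peaks are treated symmetrically.

(c) Since $0$ is interior, $a<0<t$, and there is $\nu$ with $\nu\cdot x\geq\nu\cdot b$ on $X$ and $\nu\cdot b<0$. Average $\nu$ over the permutations that fix $b$. Comparing $b$ with its swaps shows that $b_i<b_j$ implies $\nu_i\geq\nu_j$. The vector $\nu$ is not constant, so adding a constant and rescaling gives $w$.

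Now let $\clamp(p;a,t)=b$ and write $y=U(R)=\clamp(p;a',t')$ as in (b). If $a'\geq a$ and $t'\leq t$, then $|y_i|\leq|b_i|$ for all $i$, so $y=b$ by leximin maximality. Otherwise the budget forces both $a'<a$ and $t'>t$. Then $y_i\leq b_i$ wherever $b_i<t$, strictly for some $i$ with $b_i=a$. This contradicts \eqref{eq:support}.

(d) Let $p'\leq p$ be the new peaks, $y$ the new allocation, and suppose its least coordinate is $a'<a$. Wherever $b_i<t$ we have $y_i\leq\max\{p_i',a'\}\leq\max\{p_i,a\}=b_i$. The inequality $y_i\leq b_i$ is strict when $p_i<a$. Again \eqref{eq:support} fails.
\end{proof}

If a profile contains $H$ and some agent is in surplus at an efficient allocation, that allocation lies on the boundary. Indeed, either an $H$-agent receives $u$, or a small transfer to her from the agent in surplus is improving and hence infeasible.

An envy-free efficient rule satisfies equal treatment. Two agents with the same preference and different shares would be indifferent between those shares. The shares would then lie on opposite sides of their peak, contrary to (a). We may therefore assume equal treatment from now on.

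\subsection{Attainable shares}

\begin{lemma}\label{lem:menus}
Menus are closed, and each agent receives a best element of her menu. If a menu omits $q$ and contains a point below (above) $q$, then some preference with peak $q$ receives a share below (above) $q$.
\end{lemma}

\begin{proof}
Optimality restates strategy-proofness. If a peak is a limit of menu points, only the peak itself can be a best element, so menus are closed. For the last statement, the menu misses a neighborhood of $q$. Take a piecewise linear utility that is sufficiently steep on the side to be avoided.
\end{proof}

In particular, $L$ and $H$ obtain the minimum and maximum of the menu. A \emph{change of shape} is a change of preference that keeps the peak.

\begin{lemma}\label{lem:weights}
Let $J$ be a set of agents with weights $w_i>0$. Consider all profiles obtained from a given one by changes of shape in $J$. Suppose that at each of them $\min\A_i\leq p_i$ for all $i\in J$, and $\sum_{i\in J}w_i(F_i-p_i)\geq0$. Then $F_i=p_i$ for all $i\in J$ at each of them. The same conclusion holds if instead $\max\A_i\geq p_i$ and $\sum_{i\in J}w_i(F_i-p_i)\leq0$ throughout.
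\end{lemma}

\begin{proof}
Among the agents in $J$ who miss their peak at one of these profiles, take $i$ with the lowest peak. By Lemma~\ref{lem:menus}, a change of her shape makes her short. At the resulting profile, members of $J$ with lower peaks receive them. The other members are not in surplus, by Lemma~\ref{lem:geometry}(a). The weighted sum is therefore negative, a contradiction. The second statement is the mirror image.
\end{proof}

\subsection{The common induction}\label{sec:induction}

Call a profile \emph{identified} if $F$ and $U$ agree there. Suppose all profiles containing $L$ or $H$ are identified. Then, at any profile, each agent's menus under $F$ and $U$ have the same extremes. Her menu under $U$ is an interval, so either $F_i=U_i$ or $U_i=p_i$. Efficiency of $F$ then gives $F=U$.

Assume from now on that $F\neq U$. Reflecting $X$, $F$, and all preferences through $0$ preserves the hypotheses of all three theorems. We may thus assume that some unidentified profile contains $H$. Let $h\geq1$ be the largest number of reports $H$ in an unidentified profile, and put
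\[
K(R)=\{i:U_i(R)>p_i\}.
\]

\begin{lemma}\label{lem:base}
Every profile with $h$ reports $H$ and $K(R)=\varnothing$ is identified.
\end{lemma}

\begin{proof}
An agent $i$ who does not report $H$ reaches an identified profile by doing so. Hence $\max\A_i=U_i(H,R_{-i})$, a number that depends only on the peaks. If $p_i\geq\max\A_i$, then $F_i=U_i=\max\A_i$. Let $J$ be the set of remaining non-$H$ agents. They have $U_i=p_i<\max\A_i$, since $K(R)=\varnothing$.

All this persists under changes of shape in $J$. If $\sum_{i\in J}(F_i-p_i)>0$, the $H$-agents receive a common share smaller than under $U$, so $U$ Pareto dominates $F$. Lemma~\ref{lem:weights} therefore gives $F_i=p_i$ on $J$. Equal treatment and the budget determine the remaining shares.
\end{proof}

Let $k\geq1$ be the largest value of $|K(R)|$ among unidentified profiles with $h$ reports $H$. Call a profile \emph{critical} if it has $h$ reports $H$ and $|K(R)|=k$. At a critical profile, $b=U(R)$ is a boundary point. With $a$ and $t$ its extreme coordinates, the non-$H$ agents fall into three sets:
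\[
K=\{i:p_i<a\},\qquad M=\{i:a\leq p_i<t\},\qquad T=\{i:t\leq p_i<u\}.
\]
Under $U$, members of $K$ receive $a$, members of $M$ receive their peaks, and all others receive $t$. A \emph{variant} of the profile is obtained by changes of shape in $M$. Variants are critical and have the same $b$, $K$, $M$, and $T$.

\begin{lemma}\label{lem:critical}
At a critical profile:
\begin{enumerate}
\item[(a)] every member of $T$ receives $t$ under $F$;
\item[(b)] $\min\A_i\leq p_i\leq\max\A_i$ for every $i\in M$;
\item[(c)] the profile is identified if $F_j\geq a$ for all $j\in K$ at every variant, and also if $F_j\leq a$ for all $j\in K$ at every variant.
\end{enumerate}
\end{lemma}

\begin{proof}
Any non-$H$ agent has $\max\A_i=U_i(H,R_{-i})\geq b_i$, by the choice of $h$. For $i\in T$ this maximum is $t$, by Lemma~\ref{lem:geometry}(c), and (a) follows. If $i\in M$ reports $L$, the least share under $U$ remains at least $a$, by Lemma~\ref{lem:geometry}(d). So $K$ gains the member $i$ and loses none. The new profile is identified by the choice of $k$, and $\min\A_i=U_i(L,R_{-i})\leq p_i$. This proves (b).

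For (c), suppose first that $F_j\geq a$ on $K$ at every variant. If $\sum_{i\in M}(F_i-p_i)>0$ at some variant, the $H$-agents receive less than $t$ and $b$ Pareto dominates $F$. By Lemma~\ref{lem:weights}, all members of $M$ therefore receive their peaks. The $H$-agents then receive at most $t$, and efficiency gives $F=b$.

Suppose next that $F_j\leq a$ on $K$ at every variant. By \eqref{eq:support}, $\sum_{i\in M}w_i(F_i-p_i)\geq0$ at every variant. By Lemma~\ref{lem:weights}, the members of $M$ with $w_i>0$ receive their peaks. Now \eqref{eq:support} forces $F_j=a$ on $K$, and the first case applies.
\end{proof}

Fix an unidentified critical profile $R^0$ in which as few members of $K$ as possible report something other than $L$.

\begin{lemma}\label{lem:minimal}
At every variant of $R^0$, the members of $K$ who do not report $L$ receive $a$. At least one agent reports $L$. The common share of the $L$-agents is below $a$ at some variant and above $a$ at another.
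\end{lemma}

\begin{proof}
If such a member of $K$ switches to $L$, then $U$ is unchanged by Lemma~\ref{lem:geometry}(c). The new profile is critical, and it is identified by the choice of $R^0$. So the minimum of her menu is $a$, which exceeds her peak, and she receives $a$. The other statements follow from Lemma~\ref{lem:critical}(c).
\end{proof}

\section{Characterization without peak-onlyness}\label{sec:proofs}

We derive a contradiction from the existence of $R^0$ under each set of hypotheses. The symbols $b,a,t,K,M,T$ refer to $R^0$.

\subsection{Group bounds}

Under group bounds, the weights in \eqref{eq:support} can be taken in $\{0,1\}$. This lets us bias each preference in a direction that prevents both $K$ and the $H$-agents from doing better than under $U$. We then remove the biases one agent at a time.

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
We first find a set $B$ that contains every $i$ with $b_i=a$, contains no $i$ with $b_i=t$, and satisfies
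\begin{equation}\label{eq:group}
\sum_{i\in B}(x_i-b_i)\geq0\qquad\text{for all }x\in X.
\end{equation}
Some group bound is tight at the boundary point $b$. The complement $B'$ of that group satisfies \eqref{eq:group}. By swapping, $j\in B'$ and $b_i<b_j$ imply $i\in B'$. If $B'$ omits an agent with $b_i=a$, it is contained in $B=\{i:b_i=a\}$, and averaging over permutations of $B$ gives \eqref{eq:group}. If $B'$ contains an agent with $b_i=t$, the same argument applied to its complement gives \eqref{eq:group} for $B=\{i:b_i<t\}$. Otherwise take $B=B'$.

For $i\in M$ and large $q$, choose a preference $R_i^q$ with peak $p_i$ as follows. If $i\in B$, it strictly prefers $\ell$ to $p_i+1/q$. If $i\notin B$, it strictly prefers $u$ to $p_i-1/q$. For $S\subseteq M$, let $R^{S,q}$ be the variant of $R^0$ in which the members of $S$ make these reports. We prove, by downward induction on $|S|$, that
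\begin{equation}\label{eq:limit}
F(R^{S,q})\longrightarrow b\qquad\text{as }q\to\infty.
\end{equation}

Write $x^q=F(R^{S,q})$ and pass to a subsequence converging to some $x$. By Lemma~\ref{lem:critical}(b), $x_i\leq p_i$ for $i\in S\cap B$ and $x_i\geq p_i$ for $i\in S\setminus B$. An agent $i\in M\setminus S$ can obtain $F_i(R^{S\cup\{i\},q})$, which tends to $p_i$ by the induction hypothesis. Her preference $R_i^0$ is continuous and does not depend on $q$, so $x_i=p_i$. Members of $T$ receive $t$, and members of $K$ who do not report $L$ receive $a$.

Inequality \eqref{eq:group} now shows that the common share of the $L$-agents in $x$ is at least $a$. By the budget, it also gives $\sum_{i\notin B}(x_i-b_i)\leq0$, so the common share of the $H$-agents is at most $t$. Thus $b_i$ lies between $x_i$ and $p_i$ for every agent.

Suppose $d=b-x\neq0$. For large $q$, the point $x^q+d/2$ is feasible. Indeed, a group total that does not increase in the direction $d$ stays within its bound. A total that does increase is strictly below its bound at $x+d/2$, because $x+d\in X$. For large $q$, the move from $x^q$ to $x^q+d/2$ also brings every agent with $d_i\neq0$ closer to her peak without crossing it. This contradicts efficiency and proves \eqref{eq:limit}.

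For $S=\varnothing$, \eqref{eq:limit} says that $F(R^0)=b$, a contradiction.
\end{proof}

\subsection{Envy-freeness and non-bossiness}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Assume (d). At every variant of $R^0$, each member of $M$ faces both $L$ and $H$. By Lemma~\ref{lem:critical}(b) she receives her peak. Then \eqref{eq:support} shows that the $L$-agents receive at least $a$ at every variant, contrary to Lemma~\ref{lem:minimal}.

For (b) and (c), start from a variant at which the $L$-agents receive $c>a$. Let $W$ be a preference with peak $a$ that strictly prefers $\ell$ to $c$. Change the reports in $K$ to $W$, one at a time. At the final profile, $U$ still selects $b$, and no agent is in surplus under $U$. By Lemma~\ref{lem:base}, all members of $K$ then receive $a$ under $F$. We show that one of them still receives $c$. Note that an $L$-agent who receives $c$ keeps it when she switches to $W$, because $c$ is the minimum of her menu.

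Assume (b). Every member of $K$ initially reports $L$, since any other member would receive $a$ and be envied by the $L$-agents. Suppose all members of $K$ receive $c$, and one switches to $W$. She keeps $c$, and so do the earlier $W$-agents, by equal treatment. A remaining $L$-agent receives at most $c$, since she does not envy the mover. She also receives at least $c$, since $W$ strictly prefers every share in $[\ell,c)$ to $c$. So all members of $K$ receive $c$ at every step.

Assume (c). Choose an $L$-agent $j$ and let her move last. We show by induction that every mover keeps her share, so that no agent who has yet to move changes welfare. Given this for the earlier moves, the remaining $L$-agents, including $j$, receive $c$. Any other remaining member of $K$ receives a share indifferent to $a$. That share is either $a$ or lies below her peak. The latter is excluded by Lemma~\ref{lem:geometry}(a), since $j$ is in surplus at $c>a$. So the next mover is either an $L$-agent with share $c$, or has share $a$, the peak of $W$. In both cases she keeps her share. In particular, $j$ receives $c$ at the end.
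\end{proof}

\subsection{Smooth feasible sets}\label{sec:smooth}

Assume the hypotheses of Theorem~\ref{thm:smooth}. We lower the peaks in $K$ or raise them to a common level $z$ just below the least share under $U$. An error at the original profile then forces a gap in a controlled position, at every scale of the distance from $z$ to that share. Each gap can serve only a bounded range of scales, so there must be many gaps.

\subsubsection{Profiles near $R^0$}

Let $w$ be the weights at $b$. Then $w_i>0$ for $i\in M$. Otherwise, swapping $i$ with an $H$-agent would give a second feasible point on the supporting hyperplane. Fix $\vartheta>0$, sufficiently small in terms of $n$ and $\min_{i\in M}w_i$. The boundary near $b$ is the graph of a convex function that is differentiable at $b$. Hence there is a neighborhood $V$ of $b$ with
\begin{equation}\label{eq:linear}
\Bigl|\sum_iw_i(x_i-y_i)\Bigr|\leq\vartheta\|x-y\|\qquad\text{for all boundary points }x,y\in V.
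\end{equation}

From here on, $p$ denotes a vector of peaks for $M$ only, and $p^0$ is its value at $R^0$. Agents outside $K\cup M$ keep their reports from $R^0$. Let $b(p)$ be the allocation under $U$ when all of $K$ reports $L$, and let $a(p)$ and $t(p)$ be its extreme coordinates. The point $b(p)$ is on the boundary, since the $L$-agents either receive $\ell$ or are in surplus. It is continuous in $p$: any limit of such points is a boundary point of the form required in Lemma~\ref{lem:geometry}(c). Both $a(p)$ and $t(p)$ are nonincreasing, by Lemma~\ref{lem:geometry}(d) and its reflection.

Put $Q_\rho=\prod_{i\in M}[p_i^0,p_i^0+\rho]$. Choose $\rho>0$ so that, on $Q_{3\rho}$, the point $b(p)$ is interior to $V$ and
\[
\ell<a(p)\leq p_i<t(p)\qquad(i\in M).
\]
A profile is \emph{local} if $p\in Q_{3\rho}$ and all peaks in $K$ are below $a(p)$. A local profile is critical, has the same sets $K,M,T$, and has $U=b(p)$. If instead all peaks in $K$ equal $a(p)$, the profile is identified by Lemma~\ref{lem:base}.

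Suppose one peak $p_i$ rises by $s$ within $Q_{3\rho}$, and $a(p)$ falls by $\Delta$. By monotonicity and the budget, $b(p)$ moves by exactly $s$ in norm. So \eqref{eq:linear} gives
\begin{equation}\label{eq:slope}
(w_i-\vartheta)s\leq k\Delta\leq(w_i+\vartheta)s.
\end{equation}

\begin{claim}\label{claim:stable}
For each $\delta>0$ there is $\gamma>0$ such that, at any local profile, $F_i\geq b_i(p)-\gamma$ for all $i\in K\cup M$ implies $\|F-b(p)\|\leq\delta$.
\end{claim}

\begin{proof}
Otherwise there are local profiles whose allocations $x^m$ tend to some $x$, and whose peaks tend to some $p$, with $x\neq b(p)$ and $x_i\geq b_i(p)$ on $K\cup M$. On $T$ we have $x_i=t(p)$, so the $H$-agents receive less than $t(p)$. Put $d=b(p)-x$. By strict convexity $x+d/2$ is interior, so $x^m+d/2$ is feasible for large $m$. It moves every agent with $d_i\neq0$ toward her peak, contrary to efficiency.
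\end{proof}

Fix $\zeta_0>0$ small enough for the following three properties. First, $a(p)-\zeta_0>\ell$ on $Q_{3\rho}$. Second, at a local profile, $F_i\geq b_i(p)-\zeta_0$ on $K\cup M$ implies $F\in V$. Third, for $p\in Q_{2\rho}$, $i\in M$, and $0<a(p)-z\leq\zeta_0$, there is a peak $\tau_i\in(p_i,p_i+\rho]$ with
\[
a(\tau_i,p_{-i})=z.
\]
Claim~\ref{claim:stable} and \eqref{eq:slope} make this possible. The number $\tau_i$ depends only on $z$ and $p_{-i}$, and
\begin{equation}\label{eq:tau}
\frac{k(a(p)-z)}{w_i+\vartheta}\leq\tau_i-p_i\leq\frac{k(a(p)-z)}{w_i-\vartheta}.
\end{equation}
Below, $C$ denotes positive constants that may depend on the choices made so far and may change from line to line.

\subsubsection{An error forces a gap}

Let $R$ be a local profile with $p\in Q_\rho$. Let $0<\eta\leq\zeta=a(p)-z\leq\zeta_0$, and let $Z$ be a preference with peak $z$ that strictly prefers $\ell$ to $z+\eta/2$. For $A\subseteq K$, obtain the local profile $R^A$ from $R$ by changing the reports in $K\setminus A$ to $Z$. Thus $R^K=R$. Put
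\begin{equation}\label{eq:eps}
D=4n+2,\qquad\varepsilon=\frac{\eta}{4(2n+1)D^k},\qquad\varepsilon_j=D^j\varepsilon.
\end{equation}

\begin{lemma}\label{lem:gap}
There is $\kappa>0$ such that the following holds for every $\delta>0$, once $\eta$ is small enough in terms of $\delta$. Suppose that all peaks in $K$ at $R$ are at most $a(p)-\delta$, that $\|F(R)-b(p)\|>\delta$, and that $F_i(R^A)\geq p_i-\varepsilon$ for all $i\in M$ and $A\subseteq K$. Then there are $A\subsetneq K$ and $i\in M$ such that $r=F_i(R^A)$ satisfies
\begin{equation}\label{eq:position}
r>p_i+\varepsilon\qquad\text{and}\qquad\tau_i-r\geq\kappa(\tau_i-p_i).
\end{equation}
\end{lemma}

\begin{proof}
Suppose no such pair exists. We show by induction on $j=|A|$ that the members of $A$ receive shares within $\varepsilon_j$ of $a(p)$ at $R^A$, and that the members of $K\setminus A$ receive shares within $\varepsilon_{j+1}$ of it. For $A=K$, this contradicts Claim~\ref{claim:stable} when $\eta$ is small.

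\emph{Step 1: the members of $A$.} Let $v\in A$. At $R^{A\setminus\{v\}}$ she reports $Z$ and receives a share $y$ within $\varepsilon_j$ of $a(p)$. Since $y>z+\eta/2$, the preference $Z$ ranks every smaller share above $y$. So $y$ is the minimum of her menu. Her peak at $R^A$ is at most $a(p)-\delta\leq y$, so she also receives $y$ there.

\emph{Step 2: a linear estimate.} Let $A\neq K$, $x=F(R^A)$, and $e=x-b(p)$. Write $a(p)+g$ for the common share of the members of $K\setminus A$, and put $s=\max\{0,\max_{i\in M}e_i\}$.

If $g\leq-\zeta$ and $s=0$, then \eqref{eq:support} at $b(p)$ fails, because $k\varepsilon_k<\zeta$. If $g<-\zeta$, the $Z$-agents are short, so $s=0$ by Lemma~\ref{lem:geometry}(a). It follows that $g\geq-\zeta$ and that some agent is in surplus. Hence $x$ is a boundary point, and $x\in V$ by the choice of $\zeta_0$. The budget gives $\|e\|\leq n(s+|g|+\varepsilon_j)$, so \eqref{eq:linear} yields
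\begin{equation}\label{eq:estimate}
\Bigl|(k-j)g+\sum_{i\in M}w_ie_i\Bigr|\leq k\varepsilon_j+\vartheta n(s+|g|+\varepsilon_j).
\end{equation}
We may assume $\vartheta n\leq1/4$. If $s\leq\varepsilon$, then \eqref{eq:estimate} gives $|g|\leq D\varepsilon_j$, which completes the induction step. So suppose $e_i=s>\varepsilon$ for some $i\in M$, and put $r=x_i$. We show that \eqref{eq:position} holds.

If $A\neq\varnothing$, use \eqref{eq:estimate} together with $g\geq-\zeta$, $1\leq k-j\leq k-1$, and $e_v\geq-\varepsilon$ for $v\in M$. Whatever the sign of $g$, we obtain
\[
(w_i-\vartheta n)s\leq(k-1+\vartheta n)\zeta+(2n+1)\varepsilon_j\leq(k-\tfrac12)\zeta.
\]
By \eqref{eq:tau} and the smallness of $\vartheta$, this gives $s\leq(1-\frac1{4k})(\tau_i-p_i)$. So \eqref{eq:position} holds for any $\kappa\leq1/(4k)$.

\emph{Step 3: the case $A=\varnothing$.} All members of $K$ now report $Z$. By Lemma~\ref{lem:critical}(b), $r$ is the upper end of a gap $(y,r)$ containing $p_i$. If $i$ reports the peak $\tau_i$, the profile is identified and she receives $\tau_i$. Thus $r\leq\tau_i$.

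Let $i$ instead report a peak $p_i'\in(p_i,r)$, with a shape that selects $y$. The new profile is local, with peak vector $p'\in Q_{2\rho}$. Call its allocation $x'$, and put $\sigma=\tau_i-p_i'$. By \eqref{eq:slope}, $a(p')-z\leq C\sigma$. As for $i$, each $v\in M$ has $\tau_v$, now computed at $p'$, in her menu. So $x_v'\leq p_v'+C\sigma$ by \eqref{eq:tau}.

Next let $v\in K$. In $b(\tau_i,p_{-i})$, transfer $\sigma$ from $i$ to $v$. By Lemma~\ref{lem:geometry}(a), this gives a feasible point $b'$. Suppose $v$ reports the peak $z+\sigma$. Then $b'$ gives every member of $K\cup M$ her peak. It gives the other agents a common positive share, which is its greatest coordinate and is at most their peaks. At this profile $U$ puts no agent in surplus. For otherwise Lemma~\ref{lem:geometry}(b) and the budget would give $|U_m|\leq|b_m'|$ for all agents $m$, with one strict inequality, contrary to leximin maximality. By the budget again, $U$ gives all members of $K\cup M$ their peaks. The profile is identified by Lemma~\ref{lem:base}. So $z+\sigma$ is in the menu of $v$, and $x_v'\leq z+\sigma\leq a(p')+\sigma$.

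Let $w'$ be the weights at $b(p')$. Apply \eqref{eq:support} to the point obtained from $b(p')$ by slightly raising the peak of $i$. With \eqref{eq:slope}, this gives $w_i'\geq w_i-\vartheta$. Applying \eqref{eq:support} to $x'$ now gives $p_i'-y\leq C\sigma$. Letting $p_i'$ tend to $r$, we obtain $r-y\leq C(\tau_i-r)$. Therefore
\[
\tau_i-p_i\leq(\tau_i-r)+(r-y)\leq(C+1)(\tau_i-r),
\]
and \eqref{eq:position} holds for any $\kappa\leq1/(C+1)$.
\end{proof}

\subsubsection{Counting gaps}

One gap may be tailored to a particular peak, so we let the peaks range over a grid. As in the proof of Theorem~\ref{thm:groups}, we then restore the original reports one at a time. The grids are finite, so no measurability of $F$ is needed.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
For $S\subseteq M$, let $\Gamma_q^S$ consist of the $q^{|S|}$ vectors $p$ with
\[
p_i\in\{p_i^0+\rho m/q:0\leq m<q\}\quad(i\in S),\qquad p_i=p_i^0\quad(i\in M\setminus S).
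\]
Given reports $R_K$ for $K$, associate a profile with each $p\in\Gamma_q^S$. Each $i\in S$ reports a preference, depending only on $p_i$ and $q$, that has peak $p_i$ and strictly prefers $u$ to $p_i-1/q$. Members of $M\setminus S$ keep their reports from $R^0$. Call $p$ \emph{$\delta$-bad} if all peaks in $R_K$ are at most $a(p)-\delta$ and $\|F-b(p)\|>\delta$ at this profile.

We prove, by downward induction on $|S|$, that for every $R_K$ and $\delta>0$ the fraction of $\delta$-bad points in $\Gamma_q^S$ tends to zero as $q\to\infty$. For $S=\varnothing$, $R_K=R_K^0$, and small $\delta$, this contradicts $F(R^0)\neq b$.

\emph{Agents outside $S$.} Fix $i\in M\setminus S$, any reports for $K$, and $\varepsilon>0$. Consider the points $p\in\Gamma_q^S$ at which all peaks in $K$ are at most $a(p)-\varepsilon$ and $|F_i-p_i^0|>\varepsilon$. We claim that their fraction tends to zero. By continuity of $R_i^0$, there is $\varepsilon'\in(0,\min\{\varepsilon,\rho\})$ such that, at each such point, her menu misses $(p_i^0-\varepsilon',p_i^0+\varepsilon')$. Give her any grid peak in $[p_i^0,p_i^0+\varepsilon'/4]$. By \eqref{eq:slope}, the result is an $(\varepsilon'/2)$-bad point of $\Gamma_q^{S\cup\{i\}}$. These peaks form a fraction at least $\varepsilon'/(4\rho)$ of her grid. The claim follows from the induction hypothesis.

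\emph{Agents in $S$.} Fix $R_K$ and $\delta$. Take $\eta$ small, and define $\varepsilon$ by \eqref{eq:eps}. For each of the at most $C/\eta$ multiples $z$ of $\eta$ in $(\ell,u-\eta)$, fix a preference $Z$ as in Lemma~\ref{lem:gap}. Apply the preceding claim to the finitely many lists of reports $(R_A,Z_{K\setminus A})$. After discarding $o(q^{|S|})$ points, the following holds for every $\delta$-bad $p$ and every such $z$ with $\eta\leq a(p)-z\leq\zeta_0$. At all the profiles $R^A$, each member of $M\setminus S$ receives a share within $\varepsilon$ of her peak.

By Lemma~\ref{lem:critical}(b), each $i\in S$ receives at least $p_i-1/q\geq p_i-\varepsilon$ for large $q$. So Lemma~\ref{lem:gap} applies to each of these pairs $(p,z)$, and the agent it supplies belongs to $S$. Her share $r$ is the upper end of a gap that contains $p_i$, has length at least $\varepsilon$, and satisfies \eqref{eq:position}.

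Give the pair $(p,z)$ the weight $\eta/(a(p)-z)\leq1$. For each remaining bad $p$, the weights sum over $z$ to at least $\frac12\log(1/\eta)$ when $\eta$ is small.

To bound the total weight from above, fix $i\in S$, $A$, $z$, and $p_{-i}$. These determine $\tau_i$ and the menu of $i$, which has at most $G(\varepsilon)$ gaps of length at least $\varepsilon$. Consider one such gap, with upper end $r$. By \eqref{eq:position}, it serves only peaks with
\[
\tau_i-r\leq\tau_i-p_i\leq(\tau_i-r)/\kappa.
\]
There are at most $1+Cq(\tau_i-r)$ such grid peaks. By \eqref{eq:tau}, each has weight at most $\min\{1,C\eta/(\tau_i-r)\}$. So the gap accounts for weight at most $1+Cq\eta$. Summing over gaps, $i$, $A$, $z$, and $p_{-i}$ bounds the total weight by
\[
C\,G(\varepsilon)\,(q+1/\eta)\,q^{|S|-1}.
\]
The upper limit, as $q\to\infty$, of the fraction of $\delta$-bad points is therefore at most
\[
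\frac{C\,G(\varepsilon)}{\log(1/\eta)}.
\]
Here $C$ and the ratio $\varepsilon/\eta$ do not depend on $\eta$. By \eqref{eq:sparse}, this bound can be made arbitrarily small. This completes the induction.
\end{proof}

\section{Conclusion}

Under group bounds, efficiency, equal treatment, and strategy-proofness characterize uniform gains for any number of agents. Under arbitrary symmetric convex constraints, efficiency, envy-freeness, and strategy-proofness do so.

What remains open is whether symmetry can replace envy-freeness on every feasible set when $n\geq7$. The proof of Theorem~\ref{thm:groups} stops at supporting weights strictly between zero and one. For an agent with such a weight, a bias in either direction may benefit one of the two rationed sides. On smooth strictly convex sets, Theorem~\ref{thm:smooth} shows that a rule exploiting this possibility would need menus with at least a constant multiple of $\log(1/\varepsilon)$ gaps of length at least $\varepsilon$, for all small $\varepsilon$.

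\appendix

\section{The unbounded case}\label{app:plane}

Let $X$ be the whole hyperplane, and let $F$ be efficient, strategy-proof, and satisfy equal treatment. We show that $F=U$, following \citet{ching94}. All transfers are feasible, so an efficient allocation never has one agent in surplus and another short. If the peaks sum to zero, both rules select them. By reflection, assume their sum is positive, so that no agent is in surplus.

Fix a report $R^*$ in the profile with the highest peak, and induct on the number of agents with a different report. Let $i$ be such an agent. By the induction hypothesis, reporting $R^*$ gives her the same share $y$ under both rules, and $y$ is at most the peak of $R^*$.

If $p_i\geq y$, strategy-proofness at $R^*$ excludes shares in $(y,p_i]$ from her menu. Since she is not in surplus, she receives $y$. If $p_i<y$, then $p_i$ belongs to her menu, for otherwise Lemma~\ref{lem:menus} would give a change of shape putting her in surplus. Thus $F_i=\min\{p_i,y\}$. The same reasoning gives $U_i=\min\{p_i,y\}$. Equal treatment and the budget determine the share of the agents reporting $R^*$, and also settle the initial case in which everyone reports $R^*$.

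\end{document}
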